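# Steered Emergent Storage: the Fewest Speckle Modes for an Error-Free Photonic Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scattering medium offers a vast repository of random output modes. Stochastic emergent storage writes a binary pattern by summing the intensities of a few of them, and we determine how few are enough. For an $N$-bit pattern and $L\gg N$ independent Gaussian modes, the minimum number at bit error rate $p$ is asymptotically $[1-H(p)]N/\log_2(L/N)$, where $H$ is the binary entropy. A polynomial-time protocol attains this value by selecting the brightest modes under a sequence of adaptive probes. At $p=0$ the same device also responds more strongly to the stored pattern than to every other binary input, apart from its negative. We further prove that the similarity selection used so far needs asymptotically at least $\log_2\log_2(L/N)$ times as many modes for error-free operation, however its weights are trained. All results are analytical.

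---

A Hopfield network keeps its memories in a synaptic matrix [1]. Hebb's rule writes a pattern $\phi^*\in\{-1,1\}^N$ by adding the dyad $\phi^*\phi^{*T}$ to that matrix. A memory can also emerge from the sum of many corrupted examples, none of which is a faithful copy of it [2].

Leonetti, Gosti and Ruocco turned this second mechanism into an optical device, stochastic emergent storage (SES) [3]. They measure the synaptic matrices of the output modes of a turbid layer, keep those most similar to the target, and tune their attenuations. Peña-Gutiérrez and co-workers later simplified the writing step by keeping the modes that are brightest when the target is displayed [4]. These experiments show that the number of detectors can be smaller than $N$. They leave open how small it can be, whether the errors can be removed entirely, and whether similarity is the right criterion.

Here we answer these three questions in the Gaussian model of Ref. [3]. Mode $\nu=1,\dots,L$ has transmission vector $\xi^\nu+\mathrm i\eta^\nu$, where all entries of $\xi^\nu,\eta^\nu\in\mathbb R^N$ are independent standard Gaussians. Its intensity for a real input $\phi$ is

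$$I^\nu(\phi)=\phi^TV^\nu\phi,\qquad V^\nu=\xi^\nu\xi^{\nu T}+\eta^\nu\eta^{\nu T}.\tag{1}$$

A device consists of $M$ selected modes with weights $\lambda^\nu\in[0,1]$. Its synaptic matrix and transformed intensity are

$$J=\sum_\nu\lambda^\nu V^\nu,\qquad I(\phi)=\phi^TJ\phi.\tag{2}$$

As in Ref. [3], the memory is read from the signs of the leading eigenvector. The device *stores $\phi^*$ with error $p$* if the largest eigenvalue of $J$ is simple and its eigenvector $x$, suitably oriented, satisfies $\phi_i^*x_i>0$ for all but at most $pN$ indices. It *recognizes* $\phi^*$ if $I(\phi)<I(\phi^*)$ for every binary $\phi\ne\pm\phi^*$. The pair $\pm\phi^*$ cannot be separated by intensities, and we write $\operatorname{dist}(\phi)$ for the Hamming distance from $\phi$ to this pair.

Define

$$\ell=\log_2(L/N),\qquad M_*(p)=[1-H(p)]\,\frac N\ell ,\tag{3}$$

with $H(p)=-p\log_2p-(1-p)\log_2(1-p)$. Throughout, $p\in[0,\frac12)$ and $\varepsilon\in(0,1)$ are fixed, and $N\to\infty$ with $\ell\to\infty$ and $\ell\le\sqrt N$. This includes every repository of size $L=N^a$ with $a>1$. The letter $c$ denotes positive constants that may depend on $p$ and $\varepsilon$.

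Similarity selection keeps reinforcing bits that are already correct. We propose instead *steered emergent storage*, which selects modes in rounds. Each round uses a probe that is largest on the bits most at risk, and keeps the modes that this probe makes brightest. The probes can be applied in software to the measured $V^\nu$, so the hardware is unchanged.

**Result 1 (optimal writing).** *There is a protocol, using $O(\ln N)$ probes and time polynomial in $N$ and $L$, with the following property. For every target $\phi^*$, with probability at least $1-e^{-cN/\ln^2N}$, it stores $\phi^*$ with error $p$ in at most $(1+\varepsilon)M_*(p)$ modes. For $p>0$ all its weights equal one. For $p=0$ the same device satisfies*

$$I(\phi)\le\Big(1-c\,\frac{\operatorname{dist}(\phi)}N\Big)I(\phi^*)\quad\text{for all }\phi\in\{-1,1\}^N.\tag{4}$$

*If also $\ell/\ln\ln N\to\infty$, then with probability tending to one a single medium admits such a device for each of the $2^N$ targets.*

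Equation (4) means that a suitable threshold gives zero classification error over all binary queries. No other protocol or medium can use appreciably fewer modes.

**Result 2 (counting bound).** *For any $L$ transmission vectors, random or designed, at most a fraction $2^{-cN}$ of all patterns can be stored with error $p$ in $(1-\varepsilon)M_*(p)$ modes or fewer. At most such a fraction can be recognized with $(1-\varepsilon)M_*(0)$ modes or fewer.*

To compare with earlier protocols, call a selection rule a *similarity selection* if it sees each mode only through quantities that are invariant under the rotations fixing $\phi^*$. This covers the intensity $I^\nu(\phi^*)$ used in Ref. [4]. It also covers the score in the Methods of Ref. [3], which is the overlap of $\phi^*$ with the leading eigenvector of $V^\nu$, up to the arbitrary sign of that eigenvector.

**Result 3 (cost of similarity).** *Let a similarity selection keep at most $(1-\varepsilon)M_*(0)\log_2\ell$ modes. With probability tending to one, no choice of their weights stores $\phi^*$ without error or recognizes it.*

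Steering therefore saves an unbounded factor, even against perfectly trained attenuators. For $L=N^2$ it needs about $N/\log_2N$ modes, while similarity selection needs at least $\log_2\log_2N$ times as many.

Several ingredients come from other fields. Choosing the best-aligned vector from each of many Gaussian codebooks is the encoder of sparse regression codes [5], and Ohayon et al. used it to guide a diffusion [6]. Our probes follow Föllmer's minimum-energy drift [7]. Staged corrections, and control followed by rounding, appear in perceptron algorithms [8,9]. Counting thresholds similar to Eq. (3) arise when learning a planted sparse perceptron [10], and perceptron storage with variable selection is studied in Ref. [11]. Result 2 combines the count of mode subsets in Ref. [4] with Cover's count of sign patterns [12]. Result 3 adapts Stojnic's bound for the negative perceptron [13].

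Those coding and perceptron problems concern linear combinations of vectors. Detectors add intensities, so here the combination is fixed by an eigenvalue equation, and each mode brings a second, unwanted quadrature. Our construction controls both that eigenvector and the maximum of $I$ over the whole hypercube.

In summary, an optimally selected speckle mode carries $\log_2(L/N)$ bits of memory, and this rate is compatible with error-free storage and recognition. The statements are asymptotic and assume independent modes and noiseless measurements. We make no prediction for the sizes used in Refs. [3,4]. At $p=0$, a small fraction of the modes needs $O(\ln N)$ attenuation levels, whereas Ref. [3] used sixteen. Whether the same rate holds at $p=0$ without attenuators remains open.

## Methods

### Background

Multiplying entry $i$ of every mode by $\phi_i^*$ preserves the law of the medium. In proving Results 1 and 3 we therefore take $\phi^*=\mathbf 1=(1,\dots,1)$.

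We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Error terms for vectors and matrices refer to these norms. The variable $Z$ is standard Gaussian, with distribution function $\Phi$.

An event is *likely* if it fails with probability at most $e^{-cN/\ln^2N}$ for large $N$. A bound containing $o(\cdot)$ is likely if it is likely for each fixed tolerance. An intersection of $O(\ln N)$ events that are likely with a common $c$ is likely.

We use three standard facts [14,15].

**(F1)** A $\Lambda$-Lipschitz function of a standard Gaussian vector has variance at most $\Lambda^2$. It exceeds its mean by $t$ with probability at most $e^{-t^2/2\Lambda^2}$. A $q\times s$ Gaussian matrix has norm above $\sqrt q+\sqrt s+t$ with probability at most $e^{-t^2/2}$.

**(F2)** An average of $N$ independent copies of a sub-exponential variable deviates from its mean by a fixed amount with probability at most $e^{-cN}$.

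**(F3)** Let the symmetric matrix $Q$ have top eigenvalue $\mu$, unit top eigenvector $\hat x$, and a spectral gap bounded below. Let $R$ equal $(\mu-Q)^{-1}$ on $\hat x^\perp$ and vanish on $\hat x$. For small symmetric $\Delta$, the unit top eigenvector of $Q+\Delta$ is $\hat x+R\Delta\hat x+O(\|\Delta\|^2)$.

### Brightest-mode selection

Divide the repository into $N$ blocks of $K=\lfloor L/N\rfloor$ modes, and set

$$m^2=2\ln K=(2\ln2+o(1))\,\ell.$$

Each block is used at most once. Given a unit probe $w$ that depends only on earlier blocks, we keep the mode of a new block with the largest $I^\nu(w)$.

A global phase does not change $V^\nu$. We choose it so that $\xi\cdot w=r\ge0$ and $\eta\cdot w=0$. Then $\xi=Vw/\sqrt{w^TVw}$ is computable from $V$.

The selection and the phase depend only on components along $w$. By circular symmetry, the components of $\xi$ and $\eta$ orthogonal to $w$ remain independent standard Gaussians, independent of $r$. Complete them to standard Gaussian vectors $z,z'\in\mathbb R^N$ by adding auxiliary independent components along $w$. This gives

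$$\xi=(m+e)w+z,\qquad\eta=e'w+z',\tag{5}$$

with $e=r-m-z\cdot w$ and $e'=-z'\cdot w$.

The variable $r^2/2$ is the maximum of $K$ unit exponentials. Hence $P(r>m+s)\le e^{-s^2/2}$ for $s\ge0$. For $0\le s\le m$,

$$P(r<m-s)\le\exp(-e^{ms-s^2/2})\le e^{-s^2/2}.$$

These tails give $\mathbb Ee^{(r-m)^2/4}\le3$. Since $e^2\le2(r-m)^2+2(z\cdot w)^2$, the expectation of $\exp[(e^2+e'^2)/8]$ is at most $3\cdot\sqrt2\cdot2/\sqrt3<5$. For $n$ blocks, Markov's inequality then yields

$$P\Big(\sum(e^2+e'^2)>13n+8t\Big)\le e^{-t}.\tag{6}$$

### Steering protocol details

*The scalar process.* Let $f(y)=2(1-p)$ for $y>0$ and $f(y)=2p$ otherwise. For $t<1$ define

$$\beta(t,y)=\partial_y\ln\Big[p+(1-2p)\,\Phi\big(y/\sqrt{1-t}\big)\Big]\ge0.$$

Let $B$ be a Brownian motion, and let $dX=\beta(t,X)\,dt+dB$ with $X_0=0$. By Föllmer's theorem [7], the law of $X$ on $[0,1]$ is Wiener measure reweighted by $f(X_1)$, and

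$$\mathbb E\int_0^1\beta^2dt=2\,\mathbb E[f(Z)\ln f(Z)]=2\ln2\,[1-H(p)].\tag{7}$$

In particular, $|X_1|$ has the law of $|Z|$. Given $X_1$, the path is a Brownian bridge.

Fix $\delta\in(0,\frac1{10}]$. The variable $X_1+\delta$ has first and second moments

$$\gamma=(1-2p)\sqrt{2/\pi}+\delta,\qquad\theta=1+2\delta(1-2p)\sqrt{2/\pi}+\delta^2\in(1,1.17).$$

The shift $\delta$ makes $\theta>1$, which will open a spectral gap.

Take a cutoff $\tau$ and times $t_k=k/T$, with $1/\tau$ an integer dividing $T$. Put $z_k=\sqrt T(B_{t_k}-B_{t_{k-1}})$. Starting from $Y_0=0$, the Euler scheme is

$$u_k=\frac{\beta(t_{k-1},Y_{k-1})\,1_{t_{k-1}<1-\tau}+\delta}{\sqrt T},\qquad b_k=u_k+z_k,\qquad Y_k=Y_{k-1}+\frac{b_k}{\sqrt T}-\frac\delta T.\tag{8}$$

The exact counterpart of $b_k$ is $\tilde b_k=\sqrt T(X_{t_k}-X_{t_{k-1}})+\delta/\sqrt T$.

On $[0,1-\tau]$ the drift is Lipschitz in $y$, and $|\beta|+|\partial_t\beta|\le C_\tau(1+|y|)$. Under these conditions the Euler scheme has mean-square error $O(1/T)$ [16]. By Eq. (7), the energy of $\beta$ on $[1-\tau,1]$ vanishes as $\tau\to0$.

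Given $\zeta\in(0,1)$, we can thus fix $\tau$ and then $T$ so that the discrete and exact drifts differ by at most $\zeta$ in $L^2(dt\times dP)$. Cauchy–Schwarz, Eq. (7) and $\mathbb E\int\beta\,dt=\mathbb EX_1<0.8$ then give

$$\sum_k\mathbb E(b_k-\tilde b_k)^2\le\zeta^2,\qquad\sum_k\mathbb Eu_k^2\le2\ln2\,[1-H(p)]+2\delta+4\zeta.\tag{9}$$

*The optical protocol.* We run Eq. (8) componentwise on vectors $\mathbf Y_k,\mathbf u_k\in\mathbb R^N$, with the medium supplying $\mathbf b_k$. Round $k$ has three steps.

*i)* Form the probe $w_k=\mathbf u_k/|\mathbf u_k|$.

*ii)* Keep, with weight one, the brightest mode in each of $n_k=\lceil N\,\mathbb Eu_k^2/m^2\rceil$ new blocks.

*iii)* Set $\mathbf b_k=n_k^{-1/2}\sum\xi^\nu$, summed over these modes, and update $\mathbf Y_k$.

Call the resulting matrix $J_0$. By Eq. (9), the number of modes used is

$$M_1\le\big(2\ln2\,[1-H(p)]+2\delta+4\zeta\big)N/m^2+T=o(N).\tag{10}$$

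*The resulting matrix.* By Eqs. (5) and (6), it is likely that

$$\mathbf b_k=\sqrt{n_k}\,m\,w_k+\mathbf z_k+o(\sqrt N),$$

where the $\mathbf z_k$ are independent standard Gaussian vectors. Use their components to drive $N$ independent copies of Eq. (8), with outputs $\mathbf u^0_k,\mathbf b^0_k$. Filling in auxiliary Brownian bridges also gives $N$ copies of $X$, with outputs $\tilde{\mathbf b}_k$.

All these scalar outputs are sub-Gaussian. By (F2), it is likely that

$$|\mathbf u_k^0|=\sqrt{n_k}\,m+o(\sqrt N),\qquad\sum_k|\mathbf b_k^0-\tilde{\mathbf b}_k|^2\le2\zeta^2N.$$

Suppose the optical and ideal recursions agree to $o(\sqrt N)$ before round $k$. The Lipschitz property gives $\mathbf u_k=\mathbf u_k^0+o(\sqrt N)$. Hence $\sqrt{n_k}\,m\,w_k=\mathbf u_k^0+o(\sqrt N)$, and $\mathbf b_k=\mathbf b_k^0+o(\sqrt N)$. Since $T$ is fixed, induction gives this for all $k$.

Write $J_0=A^TA$, where the rows of $A$ are the selected $\xi^\nu$ and $\eta^\nu$. Orthogonal mixing of the rows leaves $J_0$ unchanged, and we apply it twice.

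First mix the $\xi$ rows of round $k$ so that one of them becomes $\mathbf b_k$. The term $mw_k$ cancels in the others. Up to the errors bounded in Eq. (6), these other rows and all the $\eta$ rows are independent Gaussian vectors, independent of the $\mathbf z_k$.

Next replace $\mathbf b_k$ by $\tilde{\mathbf b}_k$, and mix these $T$ rows so that one becomes $g=T^{-1/2}\sum_k\tilde{\mathbf b}_k$. The entries of $g$ are independent copies of $X_1+\delta$. By the bridge property, the other $T-1$ rows are standard Gaussian and independent of $g$.

After mixing, $A$ is therefore within $2\zeta\sqrt N$ in Frobenius norm of a matrix $\tilde A$. The first row of $\tilde A$ is $g^T$, and its remaining $2M_1-1$ rows form an independent Gaussian matrix $W$. It is likely that $\|\tilde A\|\le3\sqrt N$, and so

$$\|J_0/N-G\|\le16\zeta,\qquad G=(gg^T+W^TW)/N.\tag{11}$$

### Properties of the emergent matrix

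The following three properties of $G$ are likely.

**(a)** *Its top eigenvalue is $\theta+o(1)$, and all others are at most $1+o(1)$. Its top eigenvector of norm $\sqrt N$ is $g/\sqrt\theta+o(\sqrt N)$. Also $G\mathbf 1=\gamma g+o(\sqrt N)$.*

Facts (F1) and (F2) give $|g|^2=(\theta+o(1))N$, $g\cdot\mathbf 1=(\gamma+o(1))N$ and $\|W\|^2\le(1+o(1))N$. Since $W$ has $o(N)$ rows and is independent of $g$, both $|Wg|$ and $|W\mathbf 1|$ are $o(N)$. Thus $Gg=\theta g+o(\sqrt N)$ and $G\mathbf 1=\gamma g+o(\sqrt N)$. By interlacing, the second eigenvalue is at most $\|W\|^2/N$. As $\theta>1$, the approximate eigenvector $g$ must be close to the top one.

**(b)** *For fixed $\kappa\in(0,\frac12]$, every unit vector $d$ with at most $\kappa N$ nonzero entries satisfies $d^TGd\le\omega(\kappa)=C\kappa\ln(e/\kappa)$, with $C$ an absolute constant.*

On a support $S$ of size $\lfloor\kappa N\rfloor$ we have $d^TGd\le(|g_S|^2+\|W_S\|^2)/N$. Apply (F1) to both terms with $t^2=4\kappa N\ln(e/\kappa)$, recalling that $|X_1|$ has the law of $|Z|$. A union bound over at most $(e/\kappa)^{\kappa N}$ supports finishes the proof.

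**(c)** *If $p=0$, then uniformly over binary $\phi$,*

$$\phi^TG\phi\le\gamma^2N-\delta^2\operatorname{dist}(\phi)+o(N).$$

Here $g_i=|Z_i|+\delta$. Let $v$ be a unit vector with first component $s$. The entries of $\tilde A^Tv$ are independent copies of $s|Z|+\sqrt{1-s^2}Z'+s\delta$, with $Z'$ an independent Gaussian. By symmetry, the sum of the first two terms has mean absolute value $\sqrt{2/\pi}$. Hence

$$\mathbb E\|\tilde A^Tv\|_1\le N[\gamma-\delta(1-|s|)].$$

The function $\|\tilde A^Tv\|_1$ is $\sqrt N$-Lipschitz in the underlying Gaussians and $3N$-Lipschitz in $v$. The sphere has dimension $o(N)$, so it has nets of any fixed accuracy with $e^{o(N)}$ points. By (F1), it is likely that for all $v$

$$\|\tilde A^Tv\|_1\le N[\gamma-\delta(1-|s|)+o(1)].$$

Now put $y=|\tilde A\phi|/N$, $k=\operatorname{dist}(\phi)/N$ and $v=\tilde A\phi/|\tilde A\phi|$. Since $Ny=v^T\tilde A\phi\le\|\tilde A^Tv\|_1$, we get $y\le\gamma-\delta(1-|s|)+o(1)$. Since every $g_i\ge\delta$, we also have

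$$|s|=\frac{|g\cdot\phi|}{Ny}\le\frac{\gamma-2\delta k+o(1)}y.$$

If $y\ge\gamma-\delta k$, these two bounds give $|s|\le1-\delta k/\gamma+o(1)$, and then $y\le\gamma-\delta^2k/\gamma+o(1)$. If $y<\gamma-\delta k$, the last inequality holds anyway, because $\delta<\gamma$. Squaring proves (c), since $\phi^TG\phi=Ny^2$.

### Storage Error Probability

Let $p>0$. By Eq. (11), property (a) and (F3), the top eigenvector of $J_0$ is $x=g/\sqrt\theta+O(\zeta\sqrt N)$, with a constant depending only on $p$ and $\delta$. So at most $O(\zeta^2N)$ indices have both $g_i\ge\delta/2$ and $x_i\le0$.

By (F2), the fraction of indices with $g_i<\delta/2$ is $2p\,\Phi(-\delta/2)+o(1)$, which is strictly below $p$. Choose $\delta$ and then $\zeta$ small. The error is then at most $p$, and Eq. (10) gives $M_1\le(1+\varepsilon)M_*(p)$. This proves the single-target claim of Result 1 for $p>0$.

### Repair protocol details

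For $p=0$, steering may leave a small fraction of wrong bits, which we now remove. We fix small constants in the order $\delta,\alpha,\sigma,\rho,\zeta$, each sufficiently small in terms of $\varepsilon$ and the preceding ones. Constants in $O(\cdot)$ depend only on $\delta$.

*The weak bits.* Let $Q=J/N$ be the current matrix, and suppose that $\|Q-G\|\le\sigma$. Let $x=\sqrt N\hat x$ be its top eigenvector, oriented so that $x\cdot\mathbf 1>0$. Let $h=Q\mathbf 1$ be the local field. By (a), the gap of $Q$ is at least $(\theta-1)/2$, and

$$\mu=\theta+O(\sigma),\qquad x=g/\sqrt\theta+O(\sigma\sqrt N),\qquad h=\gamma g+O(\sigma\sqrt N).\tag{12}$$

Every entry of $g/\sqrt\theta$ and of $\gamma g$ exceeds $3\delta/4$. So only $O(\sigma^2N)$ indices have $\min(x_i,h_i)<\delta/2$.

For a unit vector $d$ supported on these indices, (b) gives $d^TQd=O(\sigma)$. Since $Q$ is positive semidefinite and bounded, $|Qd|=O(\sqrt\sigma)$. Using $\hat x\cdot d=\hat x\cdot Qd/\mu$ and $\mu Rd=d-(\hat x\cdot d)\hat x+RQd$, we obtain

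$$\hat x\cdot d=O(\sqrt\sigma),\qquad\mathbf 1\cdot d=O(\sigma\sqrt N),\qquad\mu Rd=d+O(\sqrt\sigma).\tag{13}$$

The last identity lets one probe correct the eigenvector and the field together.

*The rounds.* For $j=0,1,\dots$ define

$$\rho_j=2^{-j}\rho,\qquad\alpha_j=\frac\alpha{(j+1)^2},\qquad\chi_j=\frac\delta{8(j+1)^2}.$$

The margins are $\delta_0=\delta/2$ and $\delta_{j+1}=\delta_j-\chi_j$, so $\delta_j>\delta/4$ always. Before round $j$, the *deficit* is the vector $D_j=(\delta_j-\min(x,h))_+$, taken componentwise. We stop if $D_j=0$. Otherwise round $j$ has three steps.

*i)* Put $d=D_j/|D_j|$ and $w=(\hat x+d)/|\hat x+d|$.

*ii)* Keep the brightest mode under $w$ in each of $n=\lceil\alpha_jN/m^2\rceil$ new blocks.

*iii)* Give these modes the weight $\lambda=3\rho_j/\alpha'$, where $\alpha'=nm^2/N$.

We run at most $j_*=\lceil\log_2(8\sqrt N/\delta)\rceil$ rounds. In this range $\alpha_j\le\alpha'\le2\alpha_j$, and $\lambda\le1$ for small $\rho$.

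We prove by induction that it is likely that

$$\|Q-G\|\le\sigma,\qquad|D_j|\le\rho_j\sqrt N.\tag{14}$$

For $j=0$, Eq. (11) and (a) give $\|Q-G\|\le\sigma/2$ and $|D_0|=O(\zeta\sqrt N)\le\rho\sqrt N$.

*Effect of one round.* The round adds $\Delta=\lambda A^TA/N$, where $A$ now contains the $2n$ new rows. Let $U$ be the span of $w$, $\hat x$ and $\mathbf 1$, and split the rows as $A=A_U+A_\perp$.

By Eq. (5), the rows of $A_\perp$ are standard Gaussian in $U^\perp$ and independent of $A_U$. The rows of $A_U$ equal $mw$ for the $\xi$'s and $0$ for the $\eta$'s, up to errors. These errors consist of $e,e'$ and at most $6n$ Gaussian coordinates. Since $m\to\infty$, Eq. (6) and (F1) bound their total square by $\sigma nm^2$, except with probability $e^{-c\alpha_jN}$.

It is therefore likely that

$$A_U^TA_U=\alpha'N\,[ww^T+O(\sqrt\sigma)],\qquad\|\Delta\|=O(\lambda).$$

Since $\sum_j\rho_j/\alpha_j=O(\rho/\alpha)$, all rounds together move $Q$ by less than $\sigma/2$. This preserves the first bound in Eq. (14).

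For $y=x$ or $y=\mathbf 1$ we have $A_\perp y=0$, so

$$\Delta y=3\rho_j\big[(w\cdot y)w+O(\sqrt{\sigma N})\big]+\psi_y,\qquad\psi_y=\frac\lambda NA_\perp^TA_Uy.$$

Given $A_U$, the vector $\psi_y$ is centered Gaussian with covariance of norm $O(\rho_j^2/\alpha_j)$. Equations (12) and (13) and fact (F3) now give the updated vectors:

$$x'=x+\rho_j\sqrt N\Big[\frac3{2\mu}\,d+O(\sqrt\sigma)\Big]+R\psi_x+O(\lambda^2\sqrt N),$$

$$h'=h+\rho_j\sqrt N\Big[\frac{3\gamma}{2\sqrt\theta}\,(d+\hat x)+O(\sqrt\sigma)\Big]+\psi_{\mathbf 1}.$$

Both coefficients of $d$ exceed one, and $\rho_j\sqrt N\,d\ge D_j$ componentwise. The terms in $d$ thus raise every entry of $x$ and $h$ to at least $\delta_j$.

The vector $\hat x$ is within $O(\sigma)$ of a nonnegative vector. Also $\lambda^2=\rho_j\,O(\rho/\alpha^2)$, because $2^{-j}(j+1)^4$ is bounded. Apart from the Gaussian noise, the terms that can lower an entry therefore have norm at most $\rho_j\sqrt N/8$ in each equation.

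Let $\psi$ be either $R\psi_x$ or $\psi_{\mathbf 1}$. Its covariance has norm at most $s^2$, where $s^2=O(\rho_j^2/\alpha_j)$. Only the part of $\psi$ exceeding the margin step $\chi_j$ enters $D_{j+1}$. The norm of that part is

$$\mathcal N=\Big(\sum_i(|\psi_i|-\chi_j)_+^2\Big)^{1/2}.$$

Since $(|t|-\chi)_+\le t^2/\chi$, the Gaussian fourth moment gives

$$\mathbb E\mathcal N\le\sqrt{3N}\,s^2/\chi_j=\rho_j\sqrt N\,O(\rho/\alpha)\le\rho_j\sqrt N/16.$$

The function $\mathcal N$ is $s$-Lipschitz in the underlying Gaussians. By (F1), $\mathcal N\le\rho_j\sqrt N/8$ except with probability $e^{-c\alpha_jN}$. This event is likely, because $j=O(\ln N)$.

Adding the four contributions gives $|D_{j+1}|\le\rho_j\sqrt N/2$, which completes the induction.

*Outcome.* When the protocol ends, the deficit has norm at most $\delta/8$. Hence

$$x_i\ge\delta/8,\qquad h_i\ge\delta/8\qquad\text{for every }i,\tag{15}$$

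and the pattern is stored without error. The repair uses at most $2\alpha N/m^2+j_*$ modes. With Eq. (10), the total is at most $(1+\varepsilon)M_*(0)$.

Each round needs only a scan of some blocks and at most one eigenvector computation, so the running time is polynomial.

### Classification Error Probability

We now prove Eq. (4) for the repaired matrix $Q$. Up to a global sign, a query is $\phi=\mathbf 1-2\,\mathbf 1_S$ with $|S|=k=\operatorname{dist}(\phi)$. Fix $\kappa_0$ with $\omega(\kappa_0)\le\delta/32$, and require $\sigma\le\min(\delta/32,\delta^2\kappa_0/6)$.

For $k\le\kappa_0N$, Eq. (15) and property (b) give

$$\mathbf 1^TQ\mathbf 1-\phi^TQ\phi=4\,\mathbf 1_S\cdot h-4\,\mathbf 1_S^TQ\mathbf 1_S\ge4k\Big(\frac\delta8-\frac\delta{16}\Big)\ge\frac{\delta^2k}2.$$

For $k>\kappa_0N$, properties (a) and (c) give

$$\mathbf 1^TQ\mathbf 1-\phi^TQ\phi\ge\delta^2k-3\sigma N\ge\frac{\delta^2k}2.$$

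Finally, $\mathbf 1^TQ\mathbf 1=(\gamma^2+O(\sigma))N\le N$, since $\gamma<0.9$. Equation (4) follows with $c=\delta^2/2$.

For the last claim of Result 1, split the repository into $\lceil\ln^3N\rceil$ independent parts. If $\ell/\ln\ln N\to\infty$, this changes $\ell$ by a factor $1-o(1)$. Run the protocol on each part with $\varepsilon/2$. A given target fails on all parts with probability at most $e^{-cN\ln N}$, and a union bound covers all $2^N$ targets. This completes the proof of Result 1.

### Counting bound details

It suffices to take $M=\lfloor(1-\varepsilon)M_*(p)\rfloor$, allowing zero weights. Let $\Sigma$ be the real span of the selected $\xi^\nu$ and $\eta^\nu$. Its dimension is at most $2M$, and it contains the range of $J$.

If the top eigenvalue of $J$ is simple, then it is positive, and its eigenvector lies in $\Sigma$. If $J$ recognizes $\phi^*$, flipping bit $i$ shows that $\phi_i^*(J\phi^*)_i>J_{ii}\ge0$. In that case $\phi^*$ is the sign vector of $J\phi^*\in\Sigma$.

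The coordinate hyperplanes cut $\Sigma$ into at most

$$2\sum_{k<2M}\binom{N-1}k\le2\Big(\frac{eN}{2M}\Big)^{2M}$$

regions [12]. Coordinates that vanish identically on $\Sigma$ are assigned the sign $+1$. Every vector of $\Sigma$ agrees, on its nonzero entries, with the sign vector of some region.

A pattern stored with error $p$ is thus within Hamming distance $pN$ of one of these sign vectors. Such a Hamming ball has at most $2^{NH(p)}$ points. The number of storable patterns is therefore at most

$$2\Big(\frac{eL}M\Big)^M\Big(\frac{eN}{2M}\Big)^{2M}2^{NH(p)}=2^{\,N-\varepsilon[1-H(p)]N+O(N\ln\ell/\ell)}.$$

The same count with $p=0$ bounds the number of recognizable patterns. This proves Result 2.

### Similarity selection details

Adding modes can only enlarge $\Sigma$, so take $M=\lfloor(1-\varepsilon)(N/\ell)\log_2\ell\rfloor$. By the previous subsection, it suffices to show that $\Sigma$ contains no vector with all entries positive.

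Let $\hat\phi=\mathbf 1/\sqrt N$. Write the $N\times2$ matrix of each mode as

$$(\xi,\eta)=\hat\phi\,s^T+O\,\Gamma^{1/2}.$$

Here $s\in\mathbb R^2$ holds the overlaps with $\hat\phi$, and $\Gamma$ is the Gram matrix of the components orthogonal to $\hat\phi$. The matrix $O$ is a uniformly random orthonormal pair in $\hat\phi^\perp$, independent of $(s,\Gamma)$. A similarity selection sees only the pairs $(s,\Gamma)$, so the selected $O$'s remain independent and uniform.

For each selected mode draw a fresh copy $(s',\Gamma')$ of the unselected law. Then $\hat\phi s'^T+O\Gamma'^{1/2}$ is a standard Gaussian matrix. The span of the mode is the column span of this matrix plus $\hat\phi q^T$, where

$$q=\Gamma'^{1/2}\Gamma^{-1/2}s-s'.$$

Collecting all selected modes, $\Sigma$ is the column span of $\mathbf Z+\hat\phi\,\mathbf q^T$. Here $\mathbf Z$ is an $N\times2M$ standard Gaussian matrix and $\mathbf q\in\mathbb R^{2M}$.

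We next bound $\mathbf q$. Since $\ln L=o(N)$, (F2) shows that all the $\Gamma$ and $\Gamma'$ equal $N(\mathrm{Id}+o(1))$ with probability tending to one.

For a fixed set of $M$ modes and $t>1$, the chi-square Chernoff bound reads

$$P\Big(\sum|s|^2>2Mt\Big)\le e^{-M(t-1-\ln t)}.$$

There are at most $(eL/M)^M$ such sets. Hence, with probability tending to one, $\sum|s|^2\le(2+o(1))M\ln(L/M)$ for all of them. The $s'$ contribute only $O(\sqrt M)$ to $|\mathbf q|$. It follows that $|\mathbf q|\le\kappa\sqrt N$ for a deterministic $\kappa$ with

$$\kappa^2/2=(1-\varepsilon+o(1))\ln\ell.$$

A positive vector in $\Sigma$ would then give a unit vector $v\in\mathbb R^{2M}$ with $(\mathbf Zv)_i>-\kappa$ for all $i$.

We exclude this with Gordon's comparison [17]. For compact sets of unit vectors $v,y$, a continuous function $\Psi$, and independent standard Gaussian vectors $\mathbf g\in\mathbb R^N$ and $\mathbf h\in\mathbb R^{2M}$, it states that

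$$P\big(\min_v\max_y[-y^T\mathbf Zv+\Psi(y)]<t\big)\le2P\big(\min_v\max_y[\mathbf g\cdot y+\mathbf h\cdot v+\Psi(y)]\le t\big).$$

Let $v$ range over all unit vectors and $y$ over the nonnegative ones. Take $\Psi(y)=-\kappa\sum_iy_i$ and $t=1$. The probability that the required $v$ exists is then at most

$$2P\big(|(\mathbf g-\kappa\mathbf 1)_+|\le1+|\mathbf h|\big).$$

By (F1), $|(\mathbf g-\kappa\mathbf 1)_+|$ has variance at most one. Its second moment is at least

$$N\,P(Z>\kappa+1)=N\ell^{-1+\varepsilon+o(1)}.$$

This is much larger than $\mathbb E|\mathbf h|^2=2M=O(N\ln\ell/\ell)$. The probability therefore tends to zero, which proves Result 3.
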